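\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\title{A short proof of the three point Pick theorem\\ on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A {\it Pick problem} prescribes values $w_1,\dots,w_N$ at distinct points
$\la_1,\dots,\la_N$ of a domain, and asks for an analytic function of
modulus at most one that takes these values. On the unit disk $\D$,
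Pick \cite{pick} proved that there is such a function exactly when
$$
\left(\frac{1-\bar w_iw_j}{1-\bar\la_i\la_j}\right)_{i,j=1}^N\ \ge\ 0 .
$$
The problem is {\it extremal} if it has solutions and all of them have
supremum norm one. On the disk, an extremal problem has only one solution,
a Blaschke product of degree less than $N$.

Agler \cite{ag} found the solvability criterion for the bidisk $\D^2$;
proofs are published in \cite{am99,bt}. Here extremality no longer forces
uniqueness: either coordinate function solves the extremal problem
$(0,0)\mapsto0$, $(\frac12,\frac12)\mapsto\frac12$. Agler and McCarthy
\cite{am00} discovered that uniqueness returns for three points, provided
that all three points and both variables are needed.

\begin{theorem}\label{main}
Suppose that a three point Pick problem on $\D^2$ is extremal, that none of
its two point subproblems is extremal, and that no solution depends on just
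one coordinate. Then it has exactly one solution, which is a rational inner
function of degree $2$. The two matrices in Agler's criterion are unique and
have rank one, and they give the solution by formula~\eqref{formula}.
\end{theorem}

The proof in \cite{am00} (see also \cite[Chapter 12]{book}) starts from an
``active kernel''. Five lemmas, one of which uses Oppenheim's inequality,
show that the two matrices have rank one and are unique. A linear system
then determines the solution where a certain determinant is non-zero.
Further arguments are required for the case in which the determinant
vanishes identically, to show that the solution is inner, and to exclude
degree one. Kosi\'nski \cite{kos} gave a geometric proof of the uniqueness
and the form of the solution. It avoids Agler's criterion and leads to
results on every polydisk (see also \cite{km}). It depends on finding a
suitable analytic disk through the nodes, which is done by a connectedness
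argument in the space of all three point problems.

This note gives a short proof of Theorem~\ref{main} from Agler's criterion.
The main new step is Lemma~\ref{inv}, which says that one constant
$3$-by-$3$ matrix is invertible. It makes the linear system non-singular at
{\it every} point of the bidisk, and this one system then yields the
uniqueness of the two matrices, the uniqueness of the solution, its
innerness and its degree. Both Lemma~\ref{inv} and the rank one assertion
come in a few lines from one property of a supporting hyperplane,
Lemma~\ref{supp}(iii).

Several ideas are taken from \cite{am00}: the use of a dual matrix, the
test for degeneracy in Lemma~\ref{quot} and its application in the first
paragraph of the proof of Lemma~\ref{rank} (see \cite{sch} for an $N$ point
version), and the addition of a fourth node to obtain the formula. The
passage from equal Gram matrices to a unitary is the standard one of
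\cite{am99,bt}. No result of \cite{am00} or \cite{kos} is assumed.

\section{Notation and Preliminaries}

Points of the bidisk are written $z=(z^1,z^2)$. Given distinct
$\la_1,\dots,\la_N$ in $\D^2$ and complex numbers $w_1,\dots,w_N$, a
{\it solution} is an analytic function $\phi$ on $\D^2$ with
$\|\phi\|_\infty\le1$ and $\phi(\la_i)=w_i$ for all $i$. The {\it degree} of
a rational function in lowest terms is the larger of the total degrees of
its numerator and denominator. A bounded analytic function is {\it inner} if
its boundary values have modulus one almost everywhere on the torus
$|z^1|=|z^2|=1$.

We regard $\one=(1,\dots,1)$, $w=(w_i)$, $\la^1=(\la_i^1)$ and
$\la^2=(\la^2_i)$ as column vectors, and multiply and divide vectors entry
by entry. For matrices, $A\cdot B$ and $A/B$ are the entrywise product and
quotient, and {\it positive} means positive semi-definite. For $f\in\C^N$
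put
$$
[f]=(\bar f_if_j)_{i,j=1}^N ,
$$
and let
$$
W=[\one]-[w],\qquad \La^1=[\one]-[\la^1],\qquad \La^2=[\one]-[\la^2].
$$
As in \cite{am00}, a pair $(\Ga,\De)$ of positive matrices is
{\it permissible} when
\begin{equation}\label{perm}
W=\La^1\cdot\Ga+\La^2\cdot\De .
\end{equation}

\begin{theorem}[Agler's criterion \cite{ag,am99,bt}]\label{agler}
A Pick problem on $\D^2$ is solvable if and only if it has a permissible
pair.
\end{theorem}

We use three familiar facts about positive matrices. Each is a sum of
matrices of the form $[f]$. Entrywise products of positive matrices are
positive. If
$\left(\begin{smallmatrix}A&g\\ g^*&c\end{smallmatrix}\right)$ is positive,
then $g$ lies in the range of $A$. Note also that $\La^r$ has no zero entry,
and that $[\one]/\La^r=\sum_{n\ge0}[(\la^r)^n]$ is positive.

\section{The three point problem}

From now on $N=3$, and the hypotheses of Theorem~\ref{main} are in force:

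\medskip
(a) There is a solution, but none of norm less than $1$.

(b) Any two of the three interpolation conditions can be met by a function
of norm less than $1$.

(c) No solution depends on just one coordinate. Equivalently, by Pick's
theorem, no permissible pair has $\Ga=0$ or $\De=0$.
\medskip

By (c) no solution is constant, so $|w_i|<1$ for each $i$.

\begin{lemma}\label{quot}
Neither $\La^2/\La^1$ nor $\La^1/\La^2$ is positive.
\end{lemma}

\bp
Take a permissible pair $(\Ga,\De)$. If $\La^2/\La^1$ were positive, then
$(\Ga+(\La^2/\La^1)\cdot\De,\,0)$ would be permissible, contrary to (c).
The other case is symmetric.
\ep

\begin{lemma}\label{supp}
There is a positive matrix $K$ such that

{\rm (i)} $K\cdot\La^1$ and $K\cdot\La^2$ are positive;

{\rm (ii)} $\sum_{i,j}K_{ij}W_{ij}=0$;

{\rm (iii)} no entry of the vector $Kw$ is zero.
\end{lemma}

\bp
The matrices $\La^1\cdot\Ga+\La^2\cdot\De$, with $\Ga$ and $\De$ positive,
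form a convex cone in the real vector space of Hermitian matrices. By (a)
and Theorem~\ref{agler}, the cone contains $W$, but does not contain
$[\one]-[\rho w]$ for any $\rho>1$. So it has a supporting hyperplane at
$W$: for some Hermitian $K\ne0$, the functional $L(M)=\sum K_{ij}M_{ij}$ is
non-negative on the cone and zero at $W$. This gives (ii), and also (i),
because $L(\La^r\cdot[f])=f^*(K\cdot\La^r)f$. It follows that
$K=(K\cdot\La^1)\cdot([\one]/\La^1)$ is positive.

Let $f$ be the vector of values at the nodes of any analytic function of
norm at most $1$. Then $[\one]-[f]$ is in the cone, so
$$
f^*Kf\ \le\ L([\one])\ =\ w^*Kw .
$$
Every sufficiently small vector is such an $f$, so $w^*Kw>0$. Suppose that
some entry of $Kw$ vanishes, say the third. By (b) we can choose $f$ with
$f_1=\rho w_1$ and $f_2=\rho w_2$ for some $\rho>1$. The Cauchy--Schwarz
inequality now gives the contradiction
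$$
\rho\,w^*Kw\ =\ f^*Kw\ \le\ (f^*Kf)^{1/2}(w^*Kw)^{1/2}\ \le\ w^*Kw .
$$
This proves (iii).
\ep

Fix such a $K$, and let $\mathcal N_r$ be the null space of $K\cdot\La^r$.

\begin{lemma}\label{rank}
The spaces $\mathcal N_1$ and $\mathcal N_2$ are one-dimensional. Every
permissible pair has the form $([a],[b])$, with non-zero
$a\in\mathcal N_1$ and $b\in\mathcal N_2$.
\end{lemma}

\bp
By (iii) the positive matrix $K$ has no zero row, and hence no zero on its
diagonal. So if $\dim\mathcal N_1\ge2$, then $K\cdot\La^1=[c]$ for a vector
$c$ with no zero entry. This makes $\La^2/\La^1=(K\cdot\La^2)\cdot[\one/c]$
positive, contrary to Lemma~\ref{quot}. Thus $\dim\mathcal N_1\le1$, and
likewise $\dim\mathcal N_2\le1$.

If $\Ga=\sum[f_k]$ and $\De=\sum[g_k]$ form a permissible pair, then (ii)
reads
$$
\sum f_k^*(K\cdot\La^1)f_k+\sum g_k^*(K\cdot\La^2)g_k=0 .
$$
By (i), every $f_k$ is in $\mathcal N_1$ and every $g_k$ is in
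$\mathcal N_2$. Hence $\Ga=[a]$ and $\De=[b]$ with $a\in\mathcal N_1$ and
$b\in\mathcal N_2$, and these vectors are non-zero by (c).
\ep

Fix a permissible pair $([a],[b])$. Let $X$ be the $3$-by-$3$ matrix with
rows $\one,\ \la^1a,\ \la^2b$, and let $Y$ be the one with rows $w,\ a,\ b$.
Equation~\eqref{perm} says that $[\one]+[\la^1a]+[\la^2b]=[w]+[a]+[b]$, that
is,
\begin{equation}\label{gram}
X^*X=Y^*Y .
\end{equation}

\begin{lemma}\label{inv}
The matrices $X$ and $Y$ are invertible.
\end{lemma}

\bp
By \eqref{gram} they have the same null space, and therefore the same row
space $E$. For each $i$, the space $E$ contains $w$ and the non-zero vectors
$$
p_i=a-\bar\la_i^1\,\la^1a=(\La^1_{ij}a_j)_{j=1}^3,\qquad
q_i=b-\bar\la_i^2\,\la^2b=(\La^2_{ij}b_j)_{j=1}^3 .
$$
Since $a\in\mathcal N_1$ and $b\in\mathcal N_2$, we have
$(Kp_i)_i=(Kq_i)_i=0$. But $(Kw)_i\ne0$, so $w$ is not in the span of $p_i$
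and $q_i$.

If $\dim E\le2$, then $p_i$ and $q_i$ must therefore be proportional. So
there are numbers $\kappa_i\ne0$ with
$$
\La^2_{ij}\,b_j=\kappa_i\,\La^1_{ij}\,a_j\qquad\mbox{for all } i,j .
$$
As $W_{jj}>0$, the numbers $a_j$ and $b_j$ are not both zero, so neither is
zero. Thus $\La^2/\La^1=(\kappa_ia_j/b_j)$ has rank one. It is Hermitian and
its trace is positive, so it is a positive matrix, contrary to
Lemma~\ref{quot}.
\ep

We can now prove Theorem~\ref{main}, in the following explicit form.

\begin{theorem}
Under assumptions {\rm (a)--(c)}, the rank one matrices $\Ga=[a]$ and
$\De=[b]$ form the only permissible pair, and the only solution is
\begin{equation}\label{formula}
\phi(z)=
\frac{\det\Big(\ 1\quad\ (1-\bar\la_i^1z^1)\bar a_i\quad\
(1-\bar\la_i^2z^2)\bar b_i\ \Big)_{i=1}^3}
{\det\Big(\ \bar w_i\quad (1-\bar\la_i^1z^1)\bar a_i\quad\
(1-\bar\la_i^2z^2)\bar b_i\ \Big)_{i=1}^3}\ ,
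\end{equation}
where the $i$th row of each matrix is displayed. The denominator has no
zero in $\D^2$, and $\phi$ is inner of degree $2$.
\end{theorem}

\bp
By \eqref{gram} and Lemma~\ref{inv}, the matrix $U=YX^{-1}=(Y^*)^{-1}X^*$ is
unitary. Consider the linear system
\begin{equation}\label{system}
1-\bar w_i\,\omega=(1-\bar\la_i^1z^1)\,\bar a_i\,s
+(1-\bar\la_i^2z^2)\,\bar b_i\,t,\qquad i=1,2,3,
\end{equation}
in the unknowns $\omega,s,t$. It says that
$Y^*(\omega,s,t)^T=X^*(1,z^1s,z^2t)^T$, or
\begin{equation}\label{unitary}
(\omega,s,t)^T=U\,(1,z^1s,z^2t)^T .
\end{equation}
For $z\in\D^2$ the matrix $U\operatorname{diag}(0,z^1,z^2)$ has norm less
than $1$, so the system has exactly one solution. By Cramer's rule
$\omega=P(z)/Q(z)$, where $P$ and $Q$ are the numerator and denominator in
\eqref{formula}, and $Q(z)\ne0$.

{\it The pair is unique.} By Lemma~\ref{rank}, any permissible pair is
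$(\alpha[a],\beta[b])$ for some $\alpha,\beta>0$. The $j$th column of
\eqref{perm} shows that both $(w_j,\alpha a_j,\beta b_j)$ and
$(w_j,a_j,b_j)$ solve \eqref{system} at $z=\la_j$. These triples therefore
agree for every $j$, and $\alpha=\beta=1$.

{\it The solution is unique.} Let $\phi$ be any solution, and let $z\in\D^2$
be different from the nodes. Apply Theorem~\ref{agler} to the values of
$\phi$ at $\la_1,\la_2,\la_3,z$. We get two positive $4$-by-$4$ matrices,
whose upper left $3$-by-$3$ blocks must be $[a]$ and $[b]$. By positivity,
the first three entries of their last columns are $\bar a_is$ and
$\bar b_it$ for some $s$ and $t$. The last column of \eqref{perm} now says
that $(\phi(z),s,t)$ solves \eqref{system}. So $\phi=P/Q$ off the nodes, and
by continuity at the nodes too.

{\it It is inner.} At almost every point of the torus $Q(z)\ne0$, so
\eqref{unitary} has a solution there with $\omega=P(z)/Q(z)$. Taking norms
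gives $|\omega|^2+|s|^2+|t|^2=1+|s|^2+|t|^2$.

{\it Its degree is $2$.} Both $P$ and $Q$ have degree at most one in each
variable. Cancelling a non-constant common factor would thus remove a
variable from $\phi$, contrary to (c). So $P/Q$ is in lowest terms, and the
coefficient of $z^1z^2$ in $P$ is $\det X^*\ne0$.
\ep

\section{Finding $\Ga$ and $\De$ from $K$}

Once $K$ is known, Lemma~\ref{rank} gives $a$ and $b$ up to scalar factors.
These factors cancel in \eqref{formula}, and their squared moduli can be
read off from the linear equation \eqref{perm}. The same matrix $K$
certifies that the problem is extremal.

\medskip
\refstepcounter{equation}
\noindent{\bf Example \theequation}\quad
The following data belong to the symmetric family studied in
\cite[Section 3]{am00}. Take $\la_1=(0,0)$, $\la_2=(\frac23,0)$,
$\la_3=(0,\frac23)$ and $w=(0,\frac12,\frac12)$, and put
$$
K=\begin{pmatrix}6&-3&-3\\-3&3&1\\-3&1&3\end{pmatrix}.
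$$
One gets $K\cdot\La^1$ and $K\cdot\La^2$ by changing the second or the third
diagonal entry, respectively, to $\frac53$. These matrices are positive,
with null vectors $(2,3,1)$ and $(2,1,3)$, and \eqref{perm} holds with
$$
\Ga=\tfrac18\,[(2,3,1)],\qquad \De=\tfrac18\,[(2,1,3)] .
$$
Since $L([\one]-[\rho w])=2-2\rho^2$ is negative for $\rho>1$, the problem
is extremal. The functions $\frac34z^1$, $\frac34z^2$ and $\frac12$ show
that (b) holds. Condition (c) holds because $\la_1$ shares one coordinate
with $\la_2$ and the other with $\la_3$, while $w_1$ differs from $w_2$ and
$w_3$. By \eqref{formula}, the only solution is
$$
\phi(z)=\frac{z^1+z^2-2z^1z^2}{2-z^1-z^2}.
$$

\end{document}
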